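\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\ra{\rightarrow}
\def\Nat{\mathit{Nat}}
\def\Opt{\mathit{Opt}}
\def\nil{\mathit{nil}}
\def\node{\mathit{node}}
\def\child{\mathit{child}}
\def\pair{\mathit{pair}}
\def\tree{\mathit{tree}}
\def\tick{\mathit{tick}}
\def\tab{\mathit{tab}}
\def\start{\mathit{start}}
\def\gen{\mathit{gen}}
\def\body{\mathit{body}}
\def\run{\mathit{run}}
\def\nxt{\mathit{next}}
\def\rr{\triangleright}
\def\lf{\triangleleft}

\begin{document}

\title{The Non-Uniform Turing Completeness of System F}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
There is a pure term which, applied to the G\"odel number of a closed term $t$,
gives a term typable in System F if and only if $t$ has a normal form, and then
$\beta$-equivalent to $t$. Every partial recursive function is represented in
System F, provided the type of the representing term may depend on the
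argument. It follows that typability is undecidable in every sound extension of
System F, even in one that admits recursive types and non-terminating programs.
\end{abstract}

\section*{Introduction}

The typability problem asks whether a program written without type information,
that is a pure $\lambda$-term, can be given a type. Dowek \cite{Dowek} proved it
undecidable for the $\lambda\Pi$-calculus in a given context, and Wells
\cite{Wells} for System F. Each of these theorems concerns one set of typing
rules, and one may hope to recover an algorithm by accepting more programs. For
the $\lambda\Pi$-calculus this can be done. Once dependencies are erased, a
typable term is simply typable \cite{HHP}, and simple typability is decidable.
So the difficulty lies in the types alone, and the typable programs compute no
more than the simply typed ones. How much do the typable programs of System F
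compute?

The classical answer is Girard's \cite{Girard}: the terms of type
$\Nat\ra\Nat$ represent the functions that are provably total in second order
arithmetic. But when types are assigned to pure terms, all the applications
$(M~\overline n)$ of a term to the Church numerals may be typable although $M$
needs a different type for each $n$. Such a representation is called
{\it non-uniform}. Urzyczyn \cite{Urzyczyn} proved that every partial recursive
function is non-uniformly represented in $F_\omega$, and deduced that
typability in $F_\omega$ cannot be recursively separated from normalization.
His theorem relies on functions from types to types, which System F lacks.
Within System F, Henglein and Mairson \cite{HM} simulated computations of
exponential length.

We prove that functions from types to types are not needed. Every partial
recursive function is non-uniformly represented in System F. The values may be
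terms as well as numbers, and this gives a version of Kleene's enumerator
\cite{Kleene} whose applications are typable exactly when they normalize. The
types also keep track of the value computed. As a consequence, a recursive set
of terms that contains the typable ones contains a term reducing to any
prescribed term, for instance to a run-time error. The theorem of Wells is a
special case and is not used in the proof.

We start from Hooper's theorem \cite{Hooper,Dud23} on Turing machines whose head
travels a bounded distance. Kfoury, Tiuryn and Urzyczyn \cite{KTU}, and then
Dudenhefner \cite{Dud20}, turned such machines into solvable semi-unification
problems. We use their idea to type a program that builds a tree by iterating a
polymorphic function. Each node of this tree holds the code that goes down one
level, after rebuilding the tree with more iterations. This gives a loop which
uses no fixed point operator and whose depth is not recursively bounded in the
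size of its code. At each level the loop performs one step of an arbitrary
machine, and the types follow these steps as in \cite{HM}. Finally we use the
loop to compute its own code, so that one term serves for all the inputs.

\section{System F}

{\it Pure terms} and {\it types} are defined by
$$t~::=~x~|~(t~t)~|~\lambda x.t \qquad\qquad
\sigma~::=~\alpha~|~\sigma\ra\sigma~|~\forall\alpha.\sigma$$
and the typing rules are the following, where $\alpha$ is not free in $\Gamma$
in the fourth one.
$$\frac{x:\sigma\in\Gamma}{\Gamma\vdash x:\sigma}\qquad
\frac{\Gamma,x:\sigma\vdash t:\tau}{\Gamma\vdash\lambda x.t:\sigma\ra\tau}\qquad
\frac{\Gamma\vdash t:\sigma\ra\tau\quad\Gamma\vdash u:\sigma}
     {\Gamma\vdash(t~u):\tau}$$
$$\frac{\Gamma\vdash t:\sigma}{\Gamma\vdash t:\forall\alpha.\sigma}\qquad
\frac{\Gamma\vdash t:\forall\alpha.\sigma}
     {\Gamma\vdash t:\sigma[\alpha\leftarrow\tau]}$$
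A context is {\it closed} if its types have no free variables. In a closed
context, a term of type $\sigma$ also has the universal closure of $\sigma$, and
every substitution instance of $\sigma$, as types.

The symbol $\cong$ denotes $\beta$-equivalence and $\overline n$ the Church
numeral of $n$. Typable terms are strongly normalizing \cite{Girard}. A term is
{\it unsolvable} if it has no head normal form; it then has no normal form, and
its applications are unsolvable too. We shall use once the fact that equality of
B\"ohm trees is a congruence \cite[Section 14.3]{Barendregt}.

We use the abbreviations
$$\bot=\forall\gamma.\gamma\qquad
\Nat=\forall\gamma.(\gamma\ra\gamma)\ra\gamma\ra\gamma$$
$$\sigma\times\tau=\forall\gamma.(\sigma\ra\tau\ra\gamma)\ra\gamma\qquad
\Opt(\sigma,\tau)=\forall\gamma.\gamma\ra(\sigma\ra\tau\ra\gamma)\ra\gamma$$
and the following terms, where $a\in\{1,2\}$.
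$$\begin{array}{lll}
\pair&=\lambda x y f.f~x~y&:\alpha\ra\beta\ra\alpha\times\beta\\
\pi_a&=\lambda p.p~(\lambda x_1x_2.x_a)&:\alpha_1\times\alpha_2\ra\alpha_a\\
\nil&=\lambda n c.n&:\Opt(\alpha,\beta)\\
\node&=\lambda l x y n c.c~l~(\pair~x~y)~&:\gamma\ra\alpha\ra\beta\ra
   \Opt(\gamma,\alpha\times\beta)\\
\child_a&=\lambda t.t~\nil~(\lambda l x.\pi_a~x)&:
   \Opt(\gamma,\Opt(\gamma_1,\beta_1)\times\Opt(\gamma_2,\beta_2))\\
&&\qquad\ra\Opt(\gamma_a,\beta_a)
\end{array}$$

\section{Flat Types}

Much of our typing takes place in a first order fragment of System F.

\begin{definition}
A {\it flat type} is a first order term built from type variables with the
symbols $\ra$, $\times$, $\Opt$, $\Nat$ and $\bot$. A {\it constant} is a closed
pure term together with a flat type, its {\it scheme}, that it has in System F.
{\it Flat typing} is simple type assignment over flat types, for terms that may
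contain constants. A constant is treated as an atom which has all the instances
of its scheme.
\end{definition}

When we speak of $\cong$ or of typing in System F, constants stand for the pure
terms they name. A flat typing then gives a typing in System F. A closed term
which has a flat type has a principal one \cite{Hindley,DamMil}, and can itself
be taken as a constant with this type as its scheme. The terms displayed at the
end of Section 1, and the combinators $S$ and $K$ with their usual types, are
constants.

A {\it combination} is a term built from constants by application only. From a
closed term $t$, bracket abstraction computes a combination $t^\circ$ of $S$,
$K$ and the constants of $t$, such that $t^\circ\cong t$ and $t^\circ$ has all
the flat types of $t$.

\begin{definition}
The contraction of a redex $((\lambda x.t)~u)$ is {\it mild} if $x$ occurs
exactly once in $t$, or if $x$ does not occur in $t$ and $u$ is either a
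variable of the context or a closed term which has a flat type.
\end{definition}

\begin{proposition}\label{mild}
If $t$ reduces to $t'$ by mild steps, every flat typing of $t'$ is a flat typing
of $t$.
\end{proposition}
\begin{proof}
Consider one step. If $x$ occurs once, give it the type of the copy of $u$ in
the contractum. Otherwise give it any type of $u$.
\end{proof}

\begin{proposition}\label{affine}
A normal term in which each variable occurs at most once, and no constant is
applied, has a flat type in some context.
\end{proposition}
\begin{proof}
By induction on the term. The arguments of a head variable have disjoint sets of
free variables, which do not contain this variable. So their contexts can be
joined, and the head variable can be given the type that its arguments require.
\end{proof}

\section{Bounded Turing Machines}

Our Turing machines are deterministic and have one two-way infinite tape over
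the alphabet $\{1,2\}$. The transition function $\delta$ is partial, and
$\delta(q,a)=(q',b,R)$ or $(q',b,L)$ gives the new state, the letter written and
the move.

\begin{definition}
A machine is {\it bounded} if there is a number $N$ such that, whatever the
initial state and the initial content of the tape, the head stays within $N$
cells of its initial position.
\end{definition}

\begin{theorem}\label{hooper} {} (Hooper \cite{Hooper}, Dudenhefner
\cite{Dud23})
From a program one can compute a Turing machine which is bounded if and only if
the program halts.
\end{theorem}

The many-one reduction of \cite{Dud23} produces a deterministic machine with two
binary stacks, whose instructions replace words on top of the stacks by words of
the same total length. The program halts if and only if there is a uniform bound
on the number of configurations reachable from a configuration. To get the
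statement above, put the stacks back to back on a tape. A Turing machine
performs an instruction by reading and rewriting a fixed number of cells around
its head, and from any of its states it stops or begins a new instruction within
a fixed number of steps. So it is bounded exactly when the uniform bound exists.

Boundedness is not affected if we add a disjoint copy of the machine with $L$
and $R$ exchanged, or states without transitions. We assume from now on that the
first has been done, and that the states are all the words of some length $r$
over $\{1,2\}$.

\begin{definition}
A {\it window} is an expression $u\rr p$ or $u\lf p$, where $u$ and $p$ are
words over $\{1,2\}$. Its {\it right word} is $p$ and its {\it size} is
$|u|+|p|$. Windows are rewritten by the following rules, where $q$, $q'$ are
states and $a$, $b$ letters.
$$\begin{array}{lcll}
u\rr qap&\longrightarrow&ub\rr q'p\qquad&\mbox{if }\delta(q,a)=(q',b,R)\\
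u\rr qap&\longrightarrow&u\lf q'bp&\mbox{if }\delta(q,a)=(q',b,L)\\
ub\lf qp&\longrightarrow&u\rr qbp
\end{array}$$
We write $c\sim c'$ if the windows $c$ and $c'$ rewrite to a common window. A
window $c$ is {\it open} if $c\sim c'$ for some $c'$ whose right word has length
at most $r$. A word $p$ is {\it live} if the window ${}\rr p$ rewrites, in zero
or more steps, to a window $u\rr p'$ with $|p'|\le r$.
\end{definition}

In $u\rr qp$ the machine is in state $q$ on the first letter of $p$, and in
$u\lf qp$ it is on the last letter of $u$. Rewriting follows the run of the
machine as long as the head stays in the window. It is deterministic, so $\sim$
is an equivalence; we write $[c]$ for the class of $c$. It preserves the size,
which we write $|c|$. We write $bc$ and $ca$ for the window $c$ extended by a
letter at its left end or at its right end. Rewriting commutes with these
extensions. So $c\sim c'$ implies $bc\sim bc'$ and $ca\sim c'a$, and $bc$ is
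open when $c$ is.

\begin{proposition}\label{windows}
\begin{enumerate}
\item Liveness is decidable and the prefixes of a live word are live. If $p$ is
live, the rewriting of ${}\rr p$ takes fewer than $2\cdot4^{|p|}$ steps.
\item If the machine is bounded, the right words of the open windows have
bounded length.
\item If the machine is not bounded, there are live words of every length.
\end{enumerate}
\end{proposition}
\begin{proof}
1. There are $2(l+1)2^l\le2\cdot4^l$ windows of size $l$, and a rewriting that
terminates has no repetition. A head that leaves a segment by its right end has
previously left each initial part of this segment by its right end.

2. With the bound $N$, a rewriting changes the length of the right word by at
most $N+1$. So the right word of an open window has length at most $r+2N+2$.

3. Let $l>0$. Because of the mirror copy, some run goes from cell $0$ to cell
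$l$. Consider the first visit to cell $l$ and the last visit to cell $0$ before
it. If at the latter time the state is $q$ and the cells $0,\dots,l-1$ hold the
word $p$, then $qp$ is live.
\end{proof}

\begin{proposition}\label{long}
From an index of a partial recursive function $\psi$ one can compute an index of
a total recursive sequence of machines $H_0,H_1,\dots$ with the following
property. If $\psi(n)$ is defined, $H_n$ is bounded and has a live word of
length $\psi(n)$. Otherwise $H_n$ has live words of every length.
\end{proposition}
\begin{proof}
Call $h$ the reduction of Theorem \ref{hooper}. The recursion theorem
\cite{Rogers} gives, effectively in $n$ and in the index, a program $e_n$ that
computes $\psi(n)$, tests whether $h(e_n)$ has a live word of this length, halts
if it has one and loops otherwise. Let $H_n=h(e_n)$. If $e_n$ does not halt,
$H_n$ has live words of every length, so the test cannot have failed and
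$\psi(n)$ is undefined. If $e_n$ halts, $H_n$ is bounded, $\psi(n)$ is defined
and the test has succeeded.
\end{proof}

\section{Printers}

\begin{definition}
A {\it printer} is a deterministic machine with finitely many states, finitely
many counters and a stack of combinations. Each state carries one instruction:
increment a counter; decrement a counter, with a separate jump if it is zero;
push a constant; pop $v$, pop $v'$ and push $(v'~v)$; or halt. On input $n$ it
starts with $n$ in its first counter, $0$ in the others and an empty stack. It
{\it prints $v$ in $m$ steps} if after $m$ steps it is in a halting state and
its stack consists of $v$ alone.
\end{definition}

Counter machines are universal \cite{Minsky}, and a combination can be built
from its postfix notation. So from an index of a partial recursive function
$\varphi$, with values in the combinations of a finite set of constants, one can
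compute a printer that prints $\varphi(n)$ on input $n$ if it is defined and
runs forever otherwise.

We now code a printer $A$ with states $1,\dots,Q$ by terms. Counters are coded
by $\hat0=\lambda yz.z$ and $\widehat{n+1}=\lambda yz.y~\hat n$. The empty stack
is coded by $\lambda x.x$, and the stack with top $v$ and remainder $z$ by
$\lambda f.f~v~z$. The configuration with state $q$, counters $\vec x$ and stack
$z$ is coded by
$$\langle q,\vec x,z\rangle=\lambda t.t~(\lambda y_1\dots y_Q.y_q)~\vec x~z$$
With each state $q$ we associate a closed term $h_q$. Below, $q'$ is the next
state, $q''$ the next state when the counter is zero, $\kappa$ the constant
pushed, and $\vec x'$ the list $\vec x$ without $x_j$.
$$\begin{array}{ll}
\mbox{increment }x_j\quad&\lambda\vec xzk.k~
   \langle q',\vec x[x_j\leftarrow\lambda yy'.y~x_j],z\rangle\\
\mbox{decrement }x_j&\lambda\vec x.x_j~
   (\lambda y\vec x'zk.k~\langle q',\vec x[x_j\leftarrow y],z\rangle)\\
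&\phantom{\lambda\vec x.x_j~}
   (\lambda\vec x'zk.k~\langle q'',\vec x[x_j\leftarrow\hat0],z\rangle)~\vec x'\\
\mbox{push}&\lambda\vec xzk.k~\langle q',\vec x,\lambda f.f~\kappa~z\rangle\\
\mbox{apply}&\lambda\vec xzk.z~(\lambda vz'.z'~(\lambda v'z''.k~
   \langle q',\vec x,\lambda f.f~(v'~v)~z''\rangle))\\
\mbox{halt}&\lambda\vec xzk.z~(\lambda vz'.v)
\end{array}$$
With $q_0$ the initial state, we let $\tab=\lambda f.f~h_1\dots h_Q$ and
$$\tick_A=\lambda sk.s~\tab~k\qquad\qquad
\start_A=\lambda x.\langle q_0,x,\hat0,\dots,\hat0,\lambda y.y\rangle$$
By Proposition \ref{affine}, the terms $\tab$, $h_q$ and $\hat n$, and the two
closed branches of a decrement, have flat types. So $\tick_A$ has a flat type,
and we take it as a constant with its principal type as scheme.

\begin{proposition}\label{printer}
Let $s_0,s_1,\dots$ be the codes of the configurations of $A$ on input $n$. Then
$(\start_A~\hat n)\cong s_0$, and $(\tick_A~s_i~k)\cong(k~s_{i+1})$ as long as
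$A$ has not halted. If $A$ prints $v$ in $m$ steps, then
$(\tick_A~s_m~k)\cong v$. If moreover $v$ has the flat type $\tau$, then for
every $l$ there are flat types $\sigma_0,\dots,\sigma_l$ such that
$(\start_A~\hat n)$ has the flat type $\sigma_0$ and $\tick_A$ has the flat
types
$$\sigma_i\ra(\sigma_{i+1}\ra\tau)\ra\tau\qquad\qquad(i<l)$$
\end{proposition}
\begin{proof}
The term $(\langle q,\vec x,z\rangle~\tab~k)$ reduces to $(h_q~\vec x~z~k)$, and
then to $(k~s_{i+1})$ or to $v$. No variable is duplicated. The terms discarded
are the other $h_{q'}$, a branch of a decrement and, on halting, the counters,
the empty stack and the variable $k$. So these steps are mild.

We may assume $l>m$. Take any type for $\sigma_l$. Going down from $i=l-1$, we
put $\sigma_i=\rho_i\ra(\sigma_{i+1}\ra\tau)\ra\tau$, where $\rho_i$ is a flat
type of $\tab$. This gives $\tick_A$ the required type. For $i>m$ the choice of
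$\rho_i$ is arbitrary. For $i\le m$ we choose it so that $s_i$ has type
$\sigma_i$. Indeed, in the context $k:\sigma_{i+1}\ra\tau$, the term $v$ (if
$i=m$) or $(k~s_{i+1})$ (if $i<m$) has the flat type $\tau$. By Proposition
\ref{mild} so has $(s_i~\tab~k)$, and we take for $\rho_i$ the type of $\tab$ in
this derivation. Finally $(\start_A~\hat n)$ reduces to $s_0$ by a mild step.
\end{proof}

\section{A Loop Typed by a Bounded Machine}

A {\it tree} is $\nil$ or $\node(X_1,X_2)$, where $X_1$ and $X_2$ are trees. We
write $X/p$ for the subtree of $X$ at the word $p$, with $\nil/p=\nil$. Given
trees $X_p$ for the words $p$ of length $l$, we write $\tree_l(p\mapsto X_p)$
for the tree that has a node at each word shorter than $l$ and the subtree $X_p$
at $p$.

Given a term $e$, the {\it label}, a tree is coded by $[\nil]_e=\nil$ and
$$[\node(X_1,X_2)]_e=(\node~e~[X_1]_e~[X_2]_e)$$
We have $(\child_a~[X]_e)\cong[X/a]_e$. We also use the notations $t/p$ and
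$\tree_l$ for terms, building them with $\child_1$, $\child_2$ and $(\node~e)$.

\begin{definition}
The {\it wiring} of a Turing machine $H$ with label $e$ is the term
$$w(H,e)=\lambda x_0x_1x_2i.\tree_{r+1}(qa\mapsto t_{qa})$$
where
$$t_{qa}=\left\{\begin{array}{ll}
(x_b~\tree_r(s\mapsto(x_0~i)/sb))/q'\quad&\mbox{if }\delta(q,a)=(q',b,R)\\
i/q'b&\mbox{if }\delta(q,a)=(q',b,L)\\
\nil&\mbox{if }\delta(q,a)\mbox{ is undefined}
\end{array}\right.$$
For any term $w$ we let
$\gen(w)=\lambda k.k~(\lambda x.w~x~x~x)~(\lambda i.\nil)~\nil$.
\end{definition}

We define functions $\Phi_k$ from trees to trees. Let $\Phi_0(I)=\nil$, and let
$\Phi_{k+1}(I)$ be the value of the body of the wiring when $i$ is $I$ and
$x_0$, $x_1$, $x_2$ are all $\Phi_k$. They do not depend on the label.

\begin{proposition}\label{grow}
We have $(\gen(w(H,e))~\overline k)\cong[\Phi_k(\nil)]_e$. If $p$ is live and
$k\ge2\cdot4^{|p|}$, then $\Phi_k(\nil)/p\neq\nil$.
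\end{proposition}
\begin{proof}
By induction on $k$, the $k$-th iterate of $\lambda x.w(H,e)~x~x~x$ on
$\lambda i.\nil$ maps $[I]_e$ to $[\Phi_k(I)]_e$. This gives the first claim.

For the second, let $\mathcal I_k(\varepsilon)$ be the set of all trees and
$$\mathcal I_k(ub)=\{\tree_r(s\mapsto\Phi_j(I)/sb)~|~j\ge k,~I\in\mathcal I_k(u)\}$$
so that $\mathcal I_{k+1}(u)\subseteq\mathcal I_k(u)$. Let
$$\mathcal V_k(u\rr p)=\{\Phi_j(I)/p~|~j\ge k,~I\in\mathcal I_k(u)\}\qquad
\mathcal V_k(u\lf p)=\{I/p~|~I\in\mathcal I_k(u)\}$$
If $c\longrightarrow c'$ then $\mathcal V_{k+1}(c)\subseteq\mathcal V_k(c')$.
For the first rule, $\Phi_j(I)/qap=\Phi_{j-1}(I')/q'p$, where
$I'=\tree_r(s\mapsto\Phi_{j-1}(I)/sb)$ belongs to $\mathcal I_k(ub)$. For the
second, $\Phi_j(I)/qap=I/q'bp$. For the third,
$\tree_r(s\mapsto\Phi_j(I)/sb)/qp=\Phi_j(I)/qbp$.

Now $\Phi_k(\nil)/p$ belongs to $\mathcal V_k({}\rr p)$. By Proposition
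\ref{windows} it belongs to some $\mathcal V_{k'}(u\rr p')$ with $k'\ge1$ and
$|p'|\le r$, and such a set does not contain $\nil$.
\end{proof}

The loop goes down two trees of the same shape. The labels of the first are the
code $W$ of the loop, and those of the second advance a printer. A tree is not
passed as a value but as a function of the number of iterations, so that it can
be recomputed to a greater depth.

\begin{definition}
Writing $4k$ for $\lambda f.k~(\overline4~f)$, we let
$$\begin{array}{ll}
\body&=\lambda gxj.g~j~x~(\lambda lx'.x')\\[2pt]
V&=\lambda ghksy.g~k~y~(\lambda wx.h~k~y~(\lambda lx'.\\
&\qquad\qquad l~s~(\lambda s'.w~(\body~g~x)~(\body~h~x')~(4k)~s'~y)))\\[2pt]
W&=\lambda ghksy.V~(\lambda j.\pi_1~(g~j))~(\lambda j.\pi_1~(h~j))~k~s\\
&\qquad\qquad(V~(\lambda j.\pi_2~(g~j))~(\lambda j.\pi_2~(h~j))~k~s~y)
\end{array}$$
and, for any terms $C$ and $s$,
$$\run(C,s)=\lambda d.V~\gen(\pi_1~C)~\gen(\pi_2~C)~\overline2~s~d$$
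\end{definition}

Let $o$ be a type variable and
$$R(\beta,\alpha,\xi)=(\Nat\ra\beta)\ra(\Nat\ra\alpha)\ra\Nat\ra\xi\ra o\ra o$$
The term $\body$ has type
$(\Nat\ra\Opt(\gamma,\beta))\ra\beta\ra\Nat\ra\beta$. Instantiating the
quantifier of $\Opt$ with $o$ in $(g~k)$ and $(h~k)$, we get
$$V:R(\Opt(R(\beta,\alpha,\xi'),\beta),~
\Opt(\xi\ra(\xi'\ra o)\ra o,\alpha),~\xi)$$
and therefore
$$W:R(U_1\times U_2,~U'_1\times U'_2,~\xi)$$
where $U_a=\Opt(R(\beta_a,\alpha_a,\xi'),\beta_a)$ and
$U'_a=\Opt(\xi\ra(\xi'\ra o)\ra o,\alpha_a)$. We take $W$ as a constant with
this scheme.

\begin{definition}
The {\it code} of a Turing machine $H$ for a printer $A$ is the combination
$$C(H,A)=(\pair~w(H,W)~w(H,\tick_A))^\circ$$
\end{definition}

For a fixed $A$, these codes are computable from $H$ and use a finite set of
constants.

\begin{proposition}\label{loop}
Let $C\cong C(H,A)$ and $s\cong(\start_A~\hat n)$.
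\begin{enumerate}
\item If on input $n$ the printer $A$ prints $v$ in $m$ steps and $H$ has a live
word of length $m$, then $\run(C,s)\cong\lambda d.v$.
\item If on input $n$ it runs forever and $H$ has live words of every length,
then $\run(C,s)$ is unsolvable.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $s_0,s_1,\dots$ be as in Proposition \ref{printer}. In the first case, let
$e=\tick_A$, $f_i=\lambda y.y$ for $i<m$ and $f_m=\lambda y.v$, and let
$s_{m+1}$ be any closed term. In the second, let $f$ be a new variable,
$e=\lambda sk.f~(\tick_A~s~k)$ and $f_i=f$ for all $i$. In both cases
$(e~s_i~k)\cong(f_i~(k~s_{i+1}))$ whenever $f_i$ is defined.

Let $k_i=2\cdot4^i$. A {\it visit of level $i$} is a term
$N=(V~g~h~\overline{k_i}~s_i)$ such that, for some sequence of trees $X_j$, we
have $(g~\overline j)\cong[X_j]_W$ and $(h~\overline j)\cong[X_j]_e$ for all
$j$. It {\it reaches} $l$ if there is a word $p$ of length $l$ such that
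$X_j/p'\neq\nil$ for each prefix $p'$ of $p$ and each $j\ge k_{i+|p'|}$.

If $X_{k_i}=\nil$, then $(N~y)\cong y$ and $N$ does not reach $0$. Otherwise,
unfolding $V$ and $W$ gives
$$(N~y)\cong(f_i~(N_1~(N_2~y)))$$
where $N_a$ is a visit of level $i+1$ whose $j$-th tree is $X_j/a$ if
$X_j\neq\nil$, and $X_{k_i}/a$ otherwise. If $N$ reaches $l+1$, then $N_1$ or
$N_2$ reaches $l$. By Propositions \ref{windows} and \ref{grow}, the term
$$N_0=(V~\gen(w(H,W))~\gen(w(H,e))~\overline2~s_0)$$
is a visit of level $0$, which reaches $l$ whenever $H$ has a live word of
length $l$.

1. By downward induction on $i\le m$, a visit $N$ of level $i$ satisfies
$(N~y)\cong y$ or $(N~y)\cong v$, and the latter if it reaches $m-i$. Hence
$\run(C,s)\cong\lambda d.N_0~d\cong\lambda d.v$.

2. We claim that for every $l$ and every visit $N$, either
$(N~y)\cong f^l(u)$ for some term $u$, or $(N~y)\cong f^j(y)$ for some $j$ that
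$N$ does not reach. This is clear if $l=0$ or $X_{k_i}=\nil$. Otherwise apply
the claim for $l-1$ to $N_1$ and $N_2$. If one of them is in the first case, so
is $N$. If they are both in the second, with $j_1$ and $j_2$, then so is $N$,
with $1+j_1+j_2$.

Since $N_0$ reaches every number, the B\"ohm tree of $(N_0~d)$ is
$f~(f~(f\dots))$. So $\lambda f.N_0~d$ has the same B\"ohm tree as a fixed point
combinator, and its application to $\lambda x.x$ is unsolvable. When $f$ is
replaced by $\lambda x.x$ the label $e$ becomes equivalent to $\tick_A$. Hence
$\run(C,s)$ is unsolvable.
\end{proof}

It remains to type the loop. We first say what is needed to type a wiring.

\begin{definition}
A {\it typing of the windows} of $H$ for a constant $e$ assigns to each window
$c$ a flat type $T(c)=\Opt(L(c),B(c))$, in such a way that
\begin{itemize}
\item[(a)] if $c\sim c'$ then $T(c)=T(c')$,
\item[(b)] if $c$ is open then $B(c)=T(c1)\times T(c2)$ and $e$ has the flat
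type $L(c)$,
\item[(c)] for each letter $b$ there is a substitution $\theta_b$ such that
$\theta_bT(c)=T(bc)$ for all $c$.
\end{itemize}
\end{definition}

\begin{proposition}\label{wiring}
Given such a typing, let $\rho=T(\lf)\ra T(\rr)$. Then $w(H,e)$ has the flat
type
$$\rho\ra\theta_1\rho\ra\theta_2\rho\ra\rho$$
If a term $w$ has this type in a closed context, then $\gen(w)$ has type
$\Nat\ra T(\rr)$ in this context.
\end{proposition}
\begin{proof}
Windows whose right word has length at most $r$ are open. At such a window $c$,
by (b), $\child_a$ maps $T(c)$ to $T(ca)$, and $(\node~e)$ maps $T(c1)$ and
$T(c2)$ to $T(c)$.

Assume $x_0:\rho$, $x_b:\theta_b\rho=T(b\lf{})\ra T(b\rr{})$ and $i:T(\lf)$. The
term $(x_0~i)/sb$ has type $T({}\rr sb)$, which is $T(b\lf s)$ by (a). So
$\tree_r(s\mapsto(x_0~i)/sb)$ has type $T(b\lf{})$. For a move to the right,
$t_{qa}$ then has type $T(b\rr q')=T({}\rr qa)$. For a move to the left, it has
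type $T({}\lf q'b)=T({}\rr qa)$. The term $\nil$ has this type too. Hence the
body of the wiring has type $T(\rr)$.

Let $\Sigma$ be the universal closure of $\rho$. If $x:\Sigma$, then
$(w~x~x~x)$ has type $\rho$, hence $\Sigma$. The term $\lambda i.\nil$ has type
$\Sigma$ as well. So we can instantiate the type $\Nat$ of $k$ with $\Sigma$,
instantiate the result to $\rho$, and apply it to $\nil:T(\lf)$.
\end{proof}

Let $d_0=(\pair~(\lambda xyz.x)~(\lambda xyz.x))$. The term $\lambda xyz.x$ has
every type of the form displayed in Proposition \ref{wiring}.

\begin{proposition}\label{typed}
Assume that $H$ is bounded and that on input $n$ the printer $A$ prints a
combination of flat type $\tau$. Assume that, in some closed context, the term
$C$ has all the flat types common to $C(H,A)$ and $d_0$, and the term $s$ has
all the flat types of $(\start_A~\hat n)$. Then $\run(C,s)$ has type
$\tau\ra\tau$ in this context.
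\end{proposition}
\begin{proof}
Take distinct type variables $o,\xi_0,\xi_1,\dots$ and $\alpha_{[c]}$,
$\beta_{[c]}$ for each class of windows. For a sequence $P=(P_i)$ of flat types,
let
$$E_P(c)=\left\{\begin{array}{ll}
\Opt(P_{|c|+1},E_P(c1))\times\Opt(P_{|c|+1},E_P(c2))\quad&
   \mbox{if $c$ is open}\\
\alpha_{[c]}&\mbox{otherwise}
\end{array}\right.$$
The right word of $ca$ is longer than that of $c$. So by Proposition
\ref{windows} this recursion terminates. This is the only place where
boundedness is used. By induction on the same recursion, $c\sim c'$ implies
$E_P(c)=E_P(c')$.

{\it The label $\tick_A$.} Let $\Lambda=(\Lambda_i)$ be a sequence of copies of
the scheme of $\tick_A$, with disjoint sets of new variables. Let
$T'(c)=\Opt(\Lambda_{|c|},E_\Lambda(c))$. Conditions (a) and (b) hold. Let
$\theta'_b$ rename each $\Lambda_i$ into $\Lambda_{i+1}$ and map $\alpha_{[c]}$
to $E_\Lambda(bc)$, which depends only on $[c]$. Then
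$\theta'_bE_\Lambda(c)=E_\Lambda(bc)$. This is the definition of $\theta'_b$ if
$c$ is not open. If $c$ is open, so is $bc$, and we use the induction hypothesis
for $c1$ and $c2$. So (c) holds.

{\it The label $W$.} Let $P_i=\xi_i\ra(\xi_{i+1}\ra o)\ra o$. By the same
recursion we define $T(c)=\Opt(L(c),B(c))$, with
$$L(c)=R(B(c),E_P(c),\xi_{|c|+1})\qquad
B(c)=\left\{\begin{array}{ll}
T(c1)\times T(c2)\quad&\mbox{if $c$ is open}\\
\beta_{[c]}&\mbox{otherwise}
\end{array}\right.$$
Condition (a) holds by induction. If $c$ is open, $L(c)$ is the instance of the
scheme of $W$ given by $\beta_a=B(ca)$, $\alpha_a=E_P(ca)$, $\xi=\xi_{|c|+1}$
and $\xi'=\xi_{|c|+2}$. So (b) holds. Let $\theta_b$ fix $o$ and map $\xi_i$ to
$\xi_{i+1}$, $\alpha_{[c]}$ to $E_P(bc)$ and $\beta_{[c]}$ to $B(bc)$. As above,
$\theta_bE_P(c)=E_P(bc)$ and $\theta_bB(c)=B(bc)$, so (c) holds.

{\it The loop.} The product of the two types given by Proposition \ref{wiring}
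is a flat type of $C(H,A)$ and of $d_0$, hence a type of $C$. Therefore
$$\begin{array}{l}
\gen(\pi_1~C):\Nat\ra\Opt(R(B(\rr),E_P(\rr),\xi_1),B(\rr))\\
\gen(\pi_2~C):\Nat\ra\Opt(\Lambda_0,E_\Lambda(\rr))
\end{array}$$
Choose $l$ greater than all the indices $i$ such that $\xi_i$ or $\Lambda_i$
occurs in these types, and take $\sigma_0,\dots,\sigma_l$ from Proposition
\ref{printer}. In the first type substitute $\sigma_i$ for $\xi_i$ and $\tau$
for $o$. In the second instantiate each $\Lambda_i$ to
$\sigma_i\ra(\sigma_{i+1}\ra\tau)\ra\tau$, which is possible since this is a
flat type of $\tick_A$. The types $E_P(\rr)$ and $E_\Lambda(\rr)$ become equal.
The two terms now have the types that $V$ expects for its first two arguments,
with $\xi=\sigma_0$, $\xi'=\sigma_1$ and $o=\tau$. Since $\overline2:\Nat$ and
$s:\sigma_0$, we get $\run(C,s):\tau\ra\tau$.
\end{proof}

\section{Non-Uniform Turing Completeness of System F}

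The machine $H$ that drives the loop must depend on the input, so its code has
to be computed from the input by a typable term. A second loop will do this. The
following proposition lets us stop there, because the code of this second loop
can be printed in linear time.

\begin{proposition}\label{linear}
Let $A$ be a printer and $\mu$ a total recursive function. There are bounded
machines $H'_0,H'_1,\dots$, a printer $A'$ and a number $a$ such that $H'_n$ has
a live word of length $\mu(n)$ and, on input $n$, the printer $A'$ prints
$C(H'_n,A)$ in fewer than $a(n+1)$ steps.
\end{proposition}
\begin{proof}
From an index of a partial recursive function $\psi$ we can compute
\begin{itemize}
\item the total sequence of machines $J_0,J_1,\dots$ of Proposition \ref{long},
\item a printer $A_*$ that prints $C(J_y,A)$ on input $y$,
\item a counter machine $A_{**}$ that runs $A_*$ on $y=0,1,2,\dots$ in turn,
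replacing each stack instruction by an idle step, and increments a special
counter at the end of each run.
\end{itemize}
Let $t_y$ be the time at which $A_{**}$ completes the run on $y$. It is defined
whatever $\psi$ is, and computable from $y$ and the index. By the recursion
theorem we can choose the index so that
$$\psi(y)=\max\{\mu(n)~|~n\le t_{y+1}\}$$
Then $\psi$ is total and all the $J_y$ are bounded.

On input $n$, the printer $A'$ performs $n$ steps of $A_{**}$, decrementing its
input between two steps. The special counter then gives the last $y$ whose run
has been completed; we take $y=0$ if there is none. Then $A'$ runs $A_*$ on $y$
with fresh counters, which takes at most $\max(n,t_0)$ steps. So $A'$ works in
linear time. Let $H'_n=J_y$. Since $n\le t_{y+1}$, we have
$\psi(y)\ge\mu(n)$, so $H'_n$ has a live word of length $\mu(n)$.
\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be a partial recursive function from the natural numbers to the
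combinations of a finite set of constants. There is a closed pure term $M$ such
that, for every $n$,
\begin{enumerate}
\item if $\varphi(n)$ is undefined, then $(M~\overline n)$ is unsolvable,
\item if $\varphi(n)=v$, then $(M~\overline n)\cong\lambda d.v$, and
$\overline n$ has a closed type $\Theta$ such that $M$ has type
$\Theta\ra\tau\ra\tau$ in System F for every flat type $\tau$ of $v$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\it Three printers.} Let $A_3$ be a printer for $\varphi$. Apply Proposition
\ref{long} to its running time, to get machines $H_n$. Let $A_2$ be a printer
for the total function $n\mapsto C(H_n,A_3)$. Apply Proposition \ref{linear} to
$A_2$ and its running time, to get bounded machines $H'_n$, a number $a$ and a
printer $A_1$ for $n\mapsto C(H'_n,A_2)$.

{\it Reading the input.} Let
$$c_0=\lambda sk.k~s\qquad
\nxt=\lambda csk.\tick_{A_1}~s~(\lambda s'.c~s'~k)\qquad
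c_{j+1}=(\nxt~c_j)$$
The term $c_j$ performs $j$ steps of $A_1$. If $\tick_{A_1}$ has the flat types
$\sigma_i\ra(\sigma_{i+1}\ra\tau)\ra\tau$ for $i<j$, then by induction $c_j$ has
the flat type $\sigma_0\ra(\sigma_j\ra\tau)\ra\tau$. Such types exist, as in the
proof of Proposition \ref{printer}, so $c_j$ always has a flat type. Let
$$u_0=\lambda f.f~\hat0~c_a\qquad
u=\lambda p.p~(\lambda xcf.f~(\lambda yz.y~x)~(\nxt^a(c)))\qquad
p_n=u^n(u_0)$$
The term $p_n$ reduces by mild steps to $\lambda f.f~\hat n~c_{a(n+1)}$. By
Proposition \ref{mild} it has a flat type, and in particular $u$ and $u_0$ have
one. Let $Z_n$, $\Sigma$ and $\Sigma_0$ be the universal closures of the
principal flat types of $p_n$, $u$ and $u_0$. In a flat typing of $p_n$, each
copy of $u$ has an instance of $\Sigma$ as its type, and $u_0$ an instance of
$\Sigma_0$. So $\overline n=\lambda fx.f^n(x)$ has the closed type
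$$\Theta=\Sigma\ra\Sigma_0\ra Z_n$$

{\it The term.} With a variable $p$, we define
$$\begin{array}{ll}
D_1&=\lambda d.p~(\lambda xc.c~(\start_{A_1}~x)~(\lambda s.d))\\
D_2&=\run((D_1~d_0),~(\start_{A_2}~(p~(\lambda xc.x))))\\
D_3&=\run((D_2~d_0),~(\start_{A_3}~(p~(\lambda xc.x))))\\
M&=\lambda z.(\lambda p.D_3)~(z~u~u_0)
\end{array}$$
Write $D_j^n$ for $D_j[p\leftarrow p_n]$. Then $(M~\overline n)\cong D_3^n$.

{\it Its value.} On input $n$ the printer $A_1$ halts in fewer than $a(n+1)$
steps. So by Proposition \ref{printer}, $D_1^n\cong\lambda d.C(H'_n,A_2)$. We
have $(p_n~(\lambda xc.x))\cong\hat n$, so Proposition \ref{loop} gives
$D_2^n\cong\lambda d.C(H_n,A_3)$. A second use of Proposition \ref{loop} shows
that $D_3^n\cong\lambda d.\varphi(n)$ if $\varphi(n)$ is defined, and that
$D_3^n$ is unsolvable otherwise.

{\it Its type.} Assume $\varphi(n)=v$. We work in the closed context $p:Z_n$, in
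which $p$ has all the flat types of $p_n$.

The term $D_1^n$ reduces by mild steps to
$\lambda d.c_{a(n+1)}~(\start_{A_1}~\hat n)~(\lambda s.d)$. By Proposition
\ref{printer}, this term has the flat type $\tau'\ra\tau'$ for every flat type
$\tau'$ of $C(H'_n,A_2)$. By Proposition \ref{mild} so has $D_1^n$, and hence
$D_1$ has this type. Thus $(D_1~d_0)$ has all the flat types common to
$C(H'_n,A_2)$ and $d_0$. In the same way $(p_n~(\lambda xc.x))$ reduces to
$\hat n$ by mild steps, so $(\start_{A_j}~(p~(\lambda xc.x)))$ has all the flat
types of $(\start_{A_j}~\hat n)$.

Since $H'_n$ is bounded, Proposition \ref{typed} shows that $D_2$ has type
$\tau'\ra\tau'$ for every flat type $\tau'$ of $C(H_n,A_3)$. Thus $(D_2~d_0)$
has all the flat types common to $C(H_n,A_3)$ and $d_0$. Since $\varphi(n)$ is
defined, $H_n$ is bounded, and Proposition \ref{typed} shows that $D_3$ has type
$\tau\ra\tau$ for every flat type $\tau$ of $v$. Finally $(z~u~u_0)$ has type
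$Z_n$ when $z:\Theta$. So $M$ has type $\Theta\ra\tau\ra\tau$.
\end{proof}

\begin{corollary}
For every partial recursive function $f$ there is a closed pure term $F$ such
that, for every $n$, if $f(n)=m$ then $(F~\overline n)$ has type $\Nat$ in
System F and reduces to $\overline m$, and if $f(n)$ is undefined then
$(F~\overline n)$ is unsolvable.
\end{corollary}
\begin{proof}
Take $\varphi(n)=\overline{f(n)}^{\,\circ}$ and
$F=\lambda z.M~z~\overline0$. Use the flat type
$(\alpha\ra\alpha)\ra\alpha\ra\alpha$, common to all numerals, and generalize
$\alpha$.
\end{proof}

\begin{corollary}\label{enum}
There is a closed pure term $E$ such that, for every closed pure term $t$ with
G\"odel number $n$, the term $(E~\overline n)$ is typable in System F if and
only if $t$ has a normal form, and in this case $(E~\overline n)\cong t$.
\end{corollary}
\begin{proof}
Let $\iota$ be the constant $\lambda x.x$ with the scheme $\bot\ra\alpha$. If
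$t$ has a normal form, let $t'$ be obtained from it by replacing each occurrence
of a variable $x$ by $(\iota~x)$, and let $\varphi(n)=t'^{\,\circ}$. Otherwise
$\varphi(n)$ is undefined. Give the type $\bot$ to all the variables of $t'$.
Each head $(\iota~x)$ can then be given the type that its arguments require.
Since a closed normal term is an abstraction, $t'$ has a flat type of the form
$\bot\ra\sigma$. This is also a type of $\lambda x.x$ in System F. So we take
$E=\lambda z.M~z~(\lambda x.x)$. When $t$ has no normal form, $(E~\overline n)$
is unsolvable and hence not typable.
\end{proof}

\begin{corollary}\label{sound}
Assume $\Gamma\vdash t_0:\tau$ in System F, and let $t$ be any pure term whose
free variables are declared in $\Gamma$. Every recursive set that contains all
the terms of type $\tau$ in $\Gamma$ contains a term that reduces to $t$.
\end{corollary}
\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be disjoint recursively enumerable sets that
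no recursive set separates \cite{Rogers}. Let $\varphi(n)$ be
$(\lambda xy.x)^\circ$ on $\mathcal A$, $(\lambda xy.y)^\circ$ on $\mathcal B$
and undefined elsewhere, and let $b_n=(M~\overline n~(\lambda xy.x))$. Then
$b_n$ has type $\forall\alpha.\forall\beta.\alpha\ra\beta\ra\alpha$ if
$n\in\mathcal A$, and reduces to $\lambda xy.y$ if $n\in\mathcal B$.

Let $\vec x$ be the variables of $\Gamma$ and $i$ a new variable. Let $t_1$ be
obtained from $t$ by replacing each application $(t'~t'')$ by $(i~t'~t'')$. The
term $\lambda i\vec x.t_1$ is closed and normal, so it is typable, by giving the
type $\bot$ to all its variables. The term
$$(b_n~(\lambda i\vec x.t_0)~(\lambda i\vec x.t_1)~(\lambda y.y)~\vec x)$$
has type $\tau$ in $\Gamma$ if $n\in\mathcal A$, and reduces to $t$ if
$n\in\mathcal B$. A recursive set containing all the terms of type $\tau$ and no
term reducing to $t$ would therefore separate $\mathcal A$ from $\mathcal B$.
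\end{proof}

\begin{remark}
Consider a language whose primitives are declared in a context $\Gamma$, and a
term $t$ that counts as a run-time error, such as the successor applied to a
boolean. Call a type system {\it sound} if no program that it accepts reduces to
$t$. By Corollary \ref{sound}, if a sound system accepts all the programs
typable in System F, then the set of programs it accepts is not recursive.
Nothing is assumed about its types or about termination. It may have dependent
types, subtyping, recursive types or a fixed point operator. So the way out that
simple types offer for the $\lambda\Pi$-calculus does not exist for System F.

The construction is impredicative: in Proposition \ref{wiring}, the quantifier
of $\Nat$ is instantiated with a type in which $\Nat$ occurs. It gives no
information on the predicative fragments of System F.
\end{remark}

\end{document}
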